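\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\C}{\mathrm C}
\newcommand{\Z}{\mathrm Z}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\rfx}{\mathrm{rfx}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Kn}{\mathrm{Kn}}

\begin{document}

\title{On fixity of arc-transitive graphs of unbounded valence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B25, 05E18}
\keywords{permutation group, fixity, minimal degree, $2$-arc-transitive graph, locally primitive graph}

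\begin{abstract}
Lehner, Poto\v{c}nik and Spiga proved that a non-trivial automorphism of a large connected $2$-arc-transitive graph of fixed valence fixes a vanishing proportion of the vertices. We remove the restriction on the valence. For every $\alpha>0$, all but finitely many connected $2$-arc-transitive graphs of relative fixity at least $\alpha$ lie in seven explicit families, with a parameter bounded in terms of $\alpha$. Conversely, bounding this parameter keeps the relative fixity away from $0$. The same holds for arc-transitive graphs of prime valence, and for large valence $d$ the list remains complete down to relative fixity $d^{-1/20}$. We also extend the Liebeck--Saxl theorem on primitive groups of relative fixity greater than $2/3$ to all locally primitive arc-transitive graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set. We write $\fpr(g)$ for the proportion of points fixed by $g\in G$, and call
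$$\rfx(G):=\max\{\fpr(g): g\in G,\ g\ne 1\}$$
the {\em relative fixity} of $G$. The relative fixity $\rfx(\Gamma)$ of a graph $\Gamma$ is that of $\Aut(\Gamma)$ acting on the vertices.

Primitive groups of large relative fixity have been studied since Jordan and Bochert. After the combinatorial work of Babai \cite{Bab}, Liebeck and Saxl \cite{LS} showed that those with $\rfx(G)>2/3$ arise from alternating groups acting on subsets, and Guralnick and Magaard \cite{GM} determined those with $\rfx(G)>1/2$. Lehner, Poto\v{c}nik and Spiga \cite{LPS} asked what remains of this theory when primitivity is replaced by the existence of one connected orbital graph with a suitable local action.

The earlier results in this direction assume primitivity, distance-regularity or a bound on the valence. Barbieri and Poto\v{c}nik \cite{BP} treat vertex-primitive digraphs, and Babai \cite{Bab2} and Pyber and Skresanov \cite{PyS} treat strongly regular and distance-regular graphs. Poto\v{c}nik and Spiga \cite{PS} deal with valences $3$ and $4$. The closest result is \cite[Theorem~9]{LPS}, which implies that for each $d$ and each $\alpha>0$ only finitely many connected $2$-arc-transitive graphs of valence $d$ have relative fixity at least $\alpha$, and likewise for arc-transitive graphs of prime valence $d$. The dependence on $d$ is not displayed in \cite[Theorem~1]{LPS}, but complete graphs and hypercubes show that it is necessary.

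In this paper we determine what happens when the valence is unrestricted. We call the following graphs {\em standard}, and attach to each a positive integer, its {\em level}.

\begin{itemize}
\item[(S1)] The graphs $K_{d+1}$, $K_{d,d}$ and the {\em crown graph} $K_{d+1}\times K_2$. The level is $1$.

\item[(S2)] {\em Odd graphs and their oriented covers.} An orientation of a set is an ordering up to even permutations. Let $\tilde O_d$ have as vertices the oriented subsets of sizes $d-1$ and $d$ of a $(2d-1)$-set, with $(a_1,\dots,a_{d-1})$ adjacent to $(a_1,\dots,a_{d-1},b)$. Forgetting orientations and complementing the $d$-sets makes $\tilde O_d$ a regular $4$-fold cover of the odd graph $O_d$. We take the quotients of $\tilde O_d$ by subgroups of the covering group. The level is $1$.

\item[(S3)] {\em Discrete tori.} Let
$$W_d=\langle s_1,\dots,s_d,c \mid s_i^2=c^2=[s_i,c]=1,\ (s_is_js_k)^2=c \text{ for distinct } i,j,k\rangle,$$
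and let $W_d^+$ consist of the words of even length in the $s_i$, so that $W_d^+/\langle c\rangle$ is the root lattice $A_{d-1}$. Let $R\le W_d$ have finite index, be normalised by $W_d^+$, and be invariant under $\Alt(d)$. We take the graph on the right cosets of $R$ with edges $\{Rw,Rws_i\}$, provided that it is simple of valence $d$. The level is the least $\ell\ge1$ with $(s_1s_2)^\ell\in R$. Hypercubes and folded cubes are examples.

\item[(S4)] The point-hyperplane incidence graph of the projective space of $\FF_q^m$, $m\ge3$. The level is $q$.

\item[(S5)] For $m\ge2$ and $\Lambda\le\FF_q^*$, the graph on the $\Lambda$-orbits of non-zero vectors $e\in\FF_q^m$ and of non-zero linear functionals $f$, with $\Lambda e$ adjacent to $\Lambda f$ when $f(e)\in\Lambda$. The level is $q$.

\item[(S6)] For an additive subgroup $W$ of a finite field $F$, the bipartite graph on two copies of $F\times F/W$, with $(s,a)$ in the first adjacent to $(t,b)$ in the second when $st+W=b-a$. The level is $|F:W|$.

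\item[(S7)] For a symplectic space $\FF_2^{2m}$, $m\ge2$, and $\epsilon\in\FF_2$, the graph on the vectors $x$ and the quadratic forms $Q$ polarising to the symplectic form, with $x$ adjacent to $Q$ when $Q(x)+\mathrm{Arf}(Q)=\epsilon$. The level is $1$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{thm:1}
For every $\alpha>0$ there is a constant $c_\alpha$, independent of the valence, for which the following holds. Let $\Gamma$ be a connected graph with more than $c_\alpha$ vertices which is $2$-arc-transitive, or arc-transitive of prime valence. If $\rfx(\Gamma)\ge\alpha$, then $\Gamma$ is a standard graph of level at most $16\alpha^{-4}$.

Conversely, a standard graph of level $\ell$ and valence at least $4$ has relative fixity at least $1/(7\ell^2)$.
\end{theorem}

Thus the relative fixity stays away from $0$ along a sequence of distinct such graphs if and only if all but finitely many of them are standard of bounded level. We deduce Theorem~\ref{thm:1} in Section~\ref{sec:2at} from the stronger Theorem~\ref{thm:detail}, in which $\alpha$ may be a negative power of the valence.

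General primitive local actions behave differently. The direct powers of a connected non-bipartite arc-transitive graph with a primitive non-regular local action are again locally primitive, and their relative fixity is no smaller. So every such graph gives rise to an infinite family. Above the Liebeck--Saxl threshold, however, we obtain a list with no exceptions. Let $\Kn(m,a)$ be the Kneser graph, in which $a$-subsets of an $m$-set are adjacent when disjoint.

\begin{theorem}\label{thm:2}
Let $\Gamma$ be a connected $X$-arc-transitive graph such that the stabiliser $X_v$ is primitive on the neighbours of $v$. If $\rfx(X)>2/3$, then $\Gamma$ is a complete bipartite graph, a direct power $\Kn(m,a)^k$ with $k\ge1$ and $m\ge2a+2$, or the canonical double cover $\Kn(m,a)^k\times K_2$ of such a power.
\end{theorem}

A transposition in one coordinate fixes a proportion $1-2a(m-a)/(m(m-1))$ of the vertices of these powers, so they do occur. Both theorems depend on the classification of finite simple groups through the results that we quote.

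Some ideas in the proofs are borrowed. The use of commutators to produce $3$-cycles goes back to Bochert. Bounding the number of fixed neighbours of a moved vertex by a number of common neighbours is Babai's device \cite{Bab2}. Passing to quotients by semiregular normal subgroups is Praeger's method \cite{Pra}. Highly symmetric covers of complete and complete bipartite graphs, such as those arising in Lemma~\ref{lem:dense}, were classified under other hypotheses in \cite{DMW,ILPP}.

All graphs are finite and simple. We write $\Gamma_i(v)$ for the set of vertices at distance $i$ from $v$, and $\Gamma(v)=\Gamma_1(v)$. For $X\le\Aut(\Gamma)$, the {\em local group} $X_v^{\Gamma(v)}$ is the group induced by $X_v$ on $\Gamma(v)$. We denote by $X_v^{[i]}$ the pointwise stabiliser of the ball of radius $i$ about $v$, put $X_{uv}^{[1]}=X_u^{[1]}\cap X_v^{[1]}$, and let $X^+$ be the group generated by all vertex-stabilisers. If $\Gamma$ is connected and $X$-arc-transitive, then $X^+$ is the stabiliser of the two halves when $\Gamma$ is bipartite, and $X^+=X$ otherwise. We often use the fact that if $uv$ is an edge of a connected graph, and $A\le X_u$ and $B\le X_v$ are transitive on $\Gamma(u)$ and $\Gamma(v)$, then $\langle A,B\rangle$ is edge-transitive and every vertex is in the orbit of $u$ or of $v$. A connected non-complete $2$-arc-transitive graph has no triangles, and we write $\mu$ for the number of common neighbours of two vertices at distance $2$. The words {\em large $d$} always mean that $d$ exceeds a suitable absolute constant.

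\section{Auxiliary results}

We begin with two lemmas valid for any action of a finite group. We then treat local groups which do not contain the alternating group (Lemmas~\ref{lem:mu}--\ref{lem:dense}) and those which do (Lemmas~\ref{lem:quot} and~\ref{lem:alt}). Lemma~\ref{lem:dense} makes no assumption on fixity and may be of independent interest.

\begin{lemma}\label{lem:overlap}
If $g_1,\dots,g_s$ are conjugate, $\fpr(g_1)\ge\alpha$ and $s\ge2/\alpha$, then $\fpr(g_i^{-1}g_j)\ge\alpha^2/2$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Put $a=\fpr(g_1)$ and let $a_{ij}$ be the proportion of points fixed by both $g_i$ and $g_j$. By the Cauchy--Schwarz inequality, $\sum_{i\ne j}a_{ij}\ge s^2a^2-sa\ge s^2a^2/2$.
\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $g$ normalises but does not centralise a subgroup $K\cong\Alt(m)$. If $\fpr(g)\ge\alpha$ and $m\ge12+4/\alpha^2$, then every $3$-cycle $\tau$ of $K$ satisfies $\fpr(\tau)\ge\alpha^4/8$.
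\end{lemma}

\begin{proof}
The element $g$ acts on $K$ as a permutation of $\{1,\dots,m\}$ taking some $a$ to $a'\ne a$. For each $b\notin\{a,a'\}$, conjugate $g$ by a $3$-cycle which fixes $a$ and takes $a'$ to $b$. The conjugate takes $a$ to $b$, so we obtain $m-2$ distinct conjugates. The quotient of any two is a product of four $3$-cycles of $K$. Lemma~\ref{lem:overlap} thus gives $1\ne h\in K$ moving at most $12$ of the $m$ points, with $\fpr(h)\ge\alpha^2/2$.

Now let $a$ be moved by $h$. For each $b$ fixed by $h$, the element $h_b=h^{(a,b)}$ is $K$-conjugate to $h$, and $h_b^{-1}h_{b'}=[h_b,(b,b')]$ is a $3$-cycle for $b\ne b'$. Apply Lemma~\ref{lem:overlap} again.
\end{proof}

We need the following information on vertex-stabilisers. Part (1) is due to Weiss \cite{W1}. Part (2) is the work of Weiss and Trofimov \cite{W2,Tro,TW}; the bound on the order is read off from the description of the stabilisers summarised in \cite{Tro}.

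\begin{theorem}\label{thm:TW}
Let $\Gamma$ be a connected $X$-arc-transitive graph of valence $d\ge5$ with local group $L$, and let $uv$ be an edge.
\begin{enumerate}
\item If $d$ is prime and $L$ is soluble, then $X_{uv}^{[1]}=1$.
\item If $L$ is $2$-transitive, then either $X_{uv}^{[1]}=1$, or the socle of $L$ is $\PSL_m(q)$ acting on projective points, $X_v^{[6]}=1$ and $|X_v|\le q^{O(m^2)}=\exp(O(\log^2d))$.
\end{enumerate}
\end{theorem}

We also use the following facts, valid for large $d$. The first is Bochert's bound \cite[Section~5.4]{DM}. The second follows from the classification of $2$-transitive groups \cite[Section~7.7]{DM}, the third is Hering's theorem \cite[Appendix~1]{Lie}, and the fourth is due to Kantor \cite{Kan1,Kan2}.

\begin{itemize}
\item[(F1)] In a $2$-transitive group of degree $d$ not containing $\Alt(d)$, each non-trivial element moves at least $d/5$ points.
\item[(F2)] A $2$-transitive group of degree $d$ is affine or almost simple. In the latter case its socle is $\Alt(d)$, or $\Sp_{2m}(2)$ with $d=2^{m-1}(2^m\pm1)$, or a group of Lie type whose characteristic does not divide $d$. This socle has no proper subgroup of index at most $\sqrt d$, and all faithful $2$-transitive actions of degree $d$ of the group have the same character. A $3$-transitive group of degree $d$ contains $\Alt(d)$, has socle $\PSL_2(d-1)$, or is $\AGL_m(2)$. A subgroup of $\PGaL_m(q)$ which is $2$-transitive on the $d$ projective points contains $\PSL_m(q)$.
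\item[(F3)] A linear group which is transitive on the non-zero vectors of a space of order $d$ lies in $\mathrm{\Gamma L}_1(d)$, or has a normal subgroup $\SL_a(q)$ or $\Sp_a(q)$ with $q^a=d$ and $a\ge2$, or $G_2(q)$ with $q^6=d$.
\item[(F4)] The incidence graph of a symmetric design with block size $d$ and a $2$-transitive automorphism group is $K_{d,d}$, a crown graph, the point-hyperplane incidence or non-incidence graph of a projective space over a field, or a graph (S7). In the last case the automorphism group of the design is $\FF_2^{2m}\rtimes\Sp_{2m}(2)$.
\end{itemize}

In Lemmas~\ref{lem:mu}--\ref{lem:alt}, $\Gamma$ is a connected $2$-arc-transitive graph of large valence $d$ on $n$ vertices, $X=\Aut(\Gamma)$, $L$ is the local group, and $\alpha=\rfx(\Gamma)$.

\begin{lemma}\label{lem:mu}
If $L$ does not contain $\Alt(d)$, then $d/\mu=O(\alpha^{-1}\log^{10}d)$. If $L$ is affine, then $d/\mu\le10/\alpha$.
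\end{lemma}

\begin{proof}
Note that $\Gamma$ is not complete. Let $g\ne1$ fix $\alpha n$ vertices. Say that $v$ has {\em depth} $i$ if $g\in X_v^{[i]}\setminus X_v^{[i+1]}$, and let $n_i$ be the number of such vertices. By (F1), a vertex of depth $0$ has at least $d/5$ moved neighbours. A moved vertex $z$ has at most $\mu$ fixed neighbours, since these are also adjacent to $z^g$. Hence
\begin{equation}\label{eq:n0}
n_0d/5\le\mu n.
\end{equation}
If $X_{uv}^{[1]}=1$, then all neighbours of a vertex of positive depth have depth $0$. So $n_0\ge\alpha n/2$ and $d/\mu\le10/\alpha$. This covers the affine case.

Otherwise, by Theorem~\ref{thm:TW}, all depths are at most $5$ and $b:=\log_2|X_v|=O(\log^2d)$. Let $v$ have depth $i\ge1$, and let $D$ be the set of its neighbours of depth $i-1$. Choosing greedily, we find a set $U$ of at most $b$ neighbours with $X_v^{[i]}\cap\bigcap_{u\in U}X_u^{[i]}=X_v^{[i+1]}$. Every image of $D$ under $X_v$ meets $U$, so $|D|\ge d/b$ by transitivity. Therefore $n_{i-1}\ge n_i/b$ and $n_0\ge\alpha n/(6b^5)$. Now use (\ref{eq:n0}).
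\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $\Gamma$ is not complete and that $\kappa:=d/\mu\le d^{1/10}$. Then $\Gamma$ is bipartite, and is an $X$-invariant $r$-fold cover, with $r\le\kappa$, of the incidence graph $\Gamma_0$ of a symmetric design on which $X^+$ is $2$-transitive. Two vertices in the same half of $\Gamma$ are at distance $2$ if and only if they lie in different fibres.
\end{lemma}

\begin{proof}
Assume first that $\Gamma$ is bipartite. Let $z\in\Gamma_3(x)$, $Y=\Gamma(z)\cap\Gamma_2(x)$ and $U=\Gamma(x)\cap\Gamma_2(z)$. The graph induced between $U$ and $Y$ is $\mu$-regular, so $|U|=|Y|$. Put $y=|Y|/d$ and define $f=1_Y-y$ on $\Gamma(z)$. Since $f$ has sum $0$ and any two neighbours of $z$ have $\mu$ common neighbours,
$$|U|\mu^2(1-y)^2\le\sum_{u}\Bigl(\sum_{t\in\Gamma(z)\cap\Gamma(u)}f(t)\Bigr)^2=(d-\mu)\sum_tf(t)^2=(d-\mu)|Y|(1-y),$$
where $u$ runs over all vertices. Thus $d-|Y|\le\kappa^2$. Applying this to the last three edges of a geodesic, we see that for $i\ge3$ every vertex of $\Gamma_i(x)$ has at least $d-\kappa^2\ge d/2$ neighbours in $\Gamma_{i-1}(x)$. Consequently
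$$|\Gamma_2(x)|\le\kappa d,\qquad|\Gamma_3(x)|\le2\kappa d,\qquad|\Gamma_4(x)|\le4\kappa^3<d/2,\qquad\Gamma_5(x)=\emptyset.$$

Let $A$ and $D$ be the matrices of the relations of distance $1$ and distance $4$, and let $J$ be that of lying in the same half. Then $A^2=dI+\mu(J-I-D)$ and $AJ=JA$. Hence $AD=DA$, that is,
$$|\Gamma_4(x)\cap\Gamma(z)|=|\Gamma(x)\cap\Gamma_4(z)|\quad\text{for all }x,z.$$
For fixed $x$, this number is at most $\kappa^2$, and it is non-zero for at most $4\kappa^3d$ vertices $z$. If it were at least $2$ for some $z$, then by $2$-transitivity every pair of neighbours of $x$ would lie in some $\Gamma_4(z)$. This would give $d(d-1)\le4\kappa^7d$, which is false. So the number is at most $1$.

It follows that no two vertices of $\Gamma_4(x)$ have a common neighbour. Hence being at distance $0$ or $4$ is an equivalence relation, with classes of size $r$, say. The matrix $A(I+D)=(I+D)A$ has entries $0$ and $1$ and is constant on products of classes, so two classes are joined by a perfect matching or not at all. In the quotient $\Gamma_0$, any two vertices in the same half have $r\mu\le d$ common neighbours. As $X^+$ is transitive on the ordered pairs at distance $2$ in each half, all the assertions follow.

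If $\Gamma$ were not bipartite, the above would apply to $\Gamma\times K_2$. As $\Gamma$ has no triangles, the $d$ vertices $(y,0)$ with $y\in\Gamma(x)$ would be at distance $4$ from $(x,0)$, contrary to $4\kappa^3<d$.
\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $\Gamma$ is not complete and that $\mu\ge d^{9/10}$. Then one of the following holds:
\begin{enumerate}
\item $\Gamma$ is of type {\rm(S1)} or {\rm(S7)};
\item $\Gamma$ is of type {\rm(S4)} or {\rm(S5)}, and $X^+$ acts on the underlying projective space as a subgroup of $\PGaL_m(q)$, with kernel semiregular on $\Gamma$;
\item $\Gamma$ is of type {\rm(S6)} and level $d/\mu$, and $L$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:cover}, so $r\le d^{1/10}$. Put $G=X^+$, let $N$ be the kernel of $G$ on $\Gamma_0$, and use bars for images in $\Gamma_0$ and in $G/N$. The group $N$ is semiregular, of order at most $r$.

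Call a group {\em rigid} if it has no proper subgroup of index at most $d^{1/5}$. Let $x,y$ be at distance $2$. The image of $G_{xy}$ has index at most $r^2$ in $\bar G_{\bar x\bar y}$, so it contains every rigid subgroup of $\bar G_{\bar x\bar y}$. It also preserves a set of $\mu$ of the $r\mu$ common neighbours of $\bar x$ and $\bar y$. Therefore:
\begin{itemize}
\item[($*$)] if the rigid subgroups of $\bar G_{\bar x\bar y}$ generate a group transitive on the common neighbours of $\bar x$ and $\bar y$, then $\Gamma=\Gamma_0$.
\end{itemize}
We go through the list (F4), using (F2) to recognise rigid groups.

\smallskip
{\em Case 1: $\Gamma_0$ is a crown graph, or of type {\rm(S4)} or {\rm(S7)}.}
For a crown graph, $\bar G$ is $3$-transitive of degree $d+1$. If it contains $\Alt(d+1)$, then ($*$) applies with $\Alt(d-1)$. If $\bar G=\AGL_m(2)$, take $\bar x=0$ and $\bar y=e$. Then ($*$) applies with the groups $\SL_{m-1}(2)$ which fix $e$ and preserve a complement to $\langle e\rangle$. The socle $\PSL_2(d)$ is treated in Case~2, with $m=2$.

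In type (S4), $\bar G$ contains $\PSL_m(q)$. The hyperplanes through a line number at least $d^{9/10}$ and are permuted transitively by $\SL_{m-2}(q)$, so ($*$) applies.

In type (S7), the stabiliser of the vector $0$ is transitive on non-zero vectors, and is $2$-transitive of degree $d=2^{m-1}(2^m\pm1)$. By (F2) and (F3) it is $\Sp_{2m}(2)$. The common neighbours of $0$ and $e$ are the forms $Q$ with $\mathrm{Arf}(Q)=\epsilon$ and $Q(e)=0$. Two of them are of the form $Q$ and $Q+\langle\cdot,w\rangle$ with $Q(w)=0$ and $w\perp e$, and the transvection along $w$ interchanges them. If $w\ne e$, this transvection lies in a subgroup $\Sp_{2m-2}(2)$ fixing $e$. If $w=e$, we pass through a third form. So ($*$) applies again.

\smallskip
{\em Case 2: $\Gamma_0$ is the point-hyperplane non-incidence graph of $\FF_q^m$, $m\ge2$, and $\bar G$ has socle $\PSL_m(q)$.}
Here $d=q^{m-1}$. The group $G/\C_G(N)$ embeds in $\Sym(r)$, so it does not involve the rigid group $\PSL_m(q)$. Hence $G$ has a normal subgroup $E$ which is a perfect central extension of $\PSL_m(q)$. Since $d$ is large, $E$ is a quotient of $S=\SL_m(q)$, and we let $S$ act through $E$.

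Let $\bar x=\langle e\rangle$. The stabiliser of the vector $e$ is $S_e=U\rtimes\SL_{m-1}(q)$, where $U$ is regular on $\Gamma_0(\bar x)$. The factor $\SL_{m-1}(q)$ is rigid, so it fixes $x$. The group $U_x$ has index at most $r$ in $U$, so its image is a non-trivial normal subgroup of $G_x$, faithful on $\Gamma(x)$. It is therefore transitive on $\Gamma(x)$, and $U_x=U$. Thus $S_e\le S_x\le S_{\langle e\rangle}$. The dual statement holds at a neighbour $z$ of $x$, where $\bar z=\ker f$ and $f(e)=1$. In particular $S$ is edge-transitive. Hence $S_x$ and $S_z$ are the stabilisers of $\Lambda e$ and $\Lambda f$, where $\Lambda$ has index $r$ in $\FF_q^*$, and $\Gamma$ is of type (S5).

\smallskip
{\em Case 3: $\Gamma_0=K_{d,d}$.}
We may assume that $r>1$. Suppose that $\bar G$ is faithful on one half, and hence on both. The group $\bar G_{\bar x}$ is $2$-transitive on the opposite half, so the two actions have different characters, and $\bar G$ is affine by (F2). Write $d=p^f$. Then $\bar G_{\bar x}$ is a transitive linear group, so it has no non-trivial normal $p$-subgroup, and it is also $2$-transitive of degree $p^f$. This contradicts (F2) and (F3).

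So the kernel of $\bar G$ on each half contains the socle of the group induced on the other half. By ($*$), these socles are elementary abelian of order $d=p^f$. Let $xz$ be an edge. The group $G_x$ embeds in $\bar G_{\bar x}$ with index at most $r$. It therefore meets the socle acting on $\Gamma_0(\bar x)$ non-trivially, and contains it by primitivity. We obtain elementary abelian groups $U_x\trianglelefteq G_x$ and $U_z\trianglelefteq G_z$, regular on $\Gamma(x)$ and $\Gamma(z)$. In particular $L$ is affine.

The group $P=\langle U_x,U_z\rangle$ is transitive on the $rd^2$ edges, and $\bar P\cong U_x\times U_z$. So $N\le P$, $|N|=r$, and $P$ is regular on edges. The group $H=G_{xz}$ is transitive on the non-trivial elements of $U_x$, and hence on its $d-1$ non-trivial irreducible characters. The permutation character of $U_x$ acting on $N$ by conjugation is $H$-invariant of degree $r<d-1$, so this action is trivial. The same holds for $U_z$. Thus $N\le\Z(P)$, and $\beta(s,t)=[t,s]$ is a biadditive map $U_z\times U_x\to N$. Label the vertices $x^{sa}$ and $z^{tb}$, where $a,b\in N$, by $(s,a)$ and $(t,b)$. They are adjacent precisely when $\beta(s,t)=b-a$. For $s\ne0$, the vertices $(0,0)$ and $(s,a)$ have a common neighbour, so $\beta(s,\cdot)$ is onto. Hence $N$ is an $\FF_p$-space, and $\varphi\beta$ is a non-degenerate pairing for every non-zero $\varphi\in N^*$.

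Fix such a $\varphi$, and for $\psi\in N^*$ define $M_\psi\in\mathrm{End}(U_z)$ by $\psi\beta(s,t)=\varphi\beta(M_\psi s,t)$. The subgroup of $H$ fixing $\varphi,\psi,\psi'$ has index at most $r^3$. Its orbits on the non-zero vectors of $U_z$ and of $U_z^*$ have length at least $(d-1)/r^3>\sqrt d$, so it is irreducible on $U_z$. As it centralises $M_\psi$ and $M_{\psi'}$, these commute, by the theorems of Schur and Wedderburn. The algebra $F_0$ generated by the $M_\psi$ is thus commutative. It contains every $M_\psi^{-1}M_{\psi'}$ with $\psi\ne0$, so it does not depend on $\varphi$ and is normalised by $H$. Since $H$ is transitive on non-zero vectors, $F_0$ has zero radical and only one primitive idempotent. So $F_0$ is a field.

Identify $U_z$ with $F=\FF_d$ so that $F_0$ acts as a subfield, and then identify $U_x$ with $F$ so that $\varphi\beta(s,t)=\mathrm{Tr}(st)$. Now $\psi\beta(s,t)=\mathrm{Tr}(M_\psi st)$ for all $\psi$. Hence $\beta(s,t)=\pi(st)$ for an additive surjection $\pi\colon F\to N$. So $\Gamma$ is of type (S6), with $W=\ker\pi$ and level $r=d/\mu$.
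\end{proof}

Suppose now that $L\ge\Alt(d)$, and let $uv$ be an edge. By Theorem~\ref{thm:TW}, $X_v^{[1]}$ acts faithfully on $\Gamma(u)\setminus\{v\}$, as a normal subgroup of $\Alt(d-1)$ or $\Sym(d-1)$. Let $J_v$ be its derived subgroup. There are two possibilities.
\begin{itemize}
\item[(A)] $J_v=1$. Then $X_v\le\Sym(d)$ has derived subgroup $K_v\cong\Alt(d)$, and $(K_v)_u=(K_u)_v$.
\item[(B)] $J_v\cong\Alt(d-1)$. The actions on $\Gamma(v)$ and on $J_v$ embed $X_v$ in $\Sym(d)\times\Sym(d-1)$, with derived subgroup $K_v\times J_v$, where $K_v\cong\Alt(d)$. Comparing the two factors of the derived subgroup of $X_{uv}$ gives $(K_v)_u=J_u$.
\end{itemize}
In both cases $X_v$ acts faithfully on a natural set $D_v$ of $d$ or $2d-1$ points. The group $G=\langle K_u,K_v\rangle$ is edge-transitive, and so contains $K_w\times J_w$ for every vertex $w$. We keep this notation in the next two lemmas, and put $\gamma=\alpha^4/8$.

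\begin{lemma}\label{lem:quot}
Suppose that $L\ge\Alt(d)$ and $\alpha\ge d^{-1/20}$. Then the $3$-cycles of $K_v$ fix a proportion at least $\gamma$ of the vertices. Moreover, there is a homomorphism from $G$ to a symmetric group which is injective on every $G_w$ and maps every $K_w$ onto $\Alt(B_w)$ for a $d$-set $B_w$. We have $|B_u\cap B_v|\ge d-1$ in case {\rm(A)}, and $|B_u\cap B_v|\le1$ in case {\rm(B)}.
\end{lemma}

\begin{proof}
By connectivity, a non-trivial automorphism with a fixed vertex fixes some vertex and moves one of its neighbours. So the first assertion follows from Lemma~\ref{lem:three}. Note that $1/\gamma\le8d^{1/5}$.

Let $\tau$ be a $3$-cycle of $K_v$. We first bound $|\tau^X|$. For a proportion at least $\gamma/2$ of the vertices $w$, at least $\gamma(d-2)/2$ of the $3$-cycles $(1,2,i)$ of $K_v$ fix $w$. They generate a group $\Alt(Y)\le X_w$ with $|Y|\ge\gamma d/2$. For $s\ge9$, a transitive action of $\Alt(s)$ of degree less than $\binom s2$ is trivial or natural \cite[Theorem~5.2A]{DM}. Hence $\Alt(Y)$ has at most $4/\gamma$ non-trivial orbits on $D_w$, all natural. So for a proportion at least $\gamma^2/4$ of the pairs $(\sigma,w)$ with $\sigma\in\tau^X$, the element $\sigma$ fixes $w$ and moves at most $12/\gamma$ points of $D_w$. It follows that
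$$|\tau^X|\le4\gamma^{-2}(2d)^{24/\gamma}\le\exp(d^{1/4}).$$

Let $N$ be a maximal normal subgroup of $G$. Suppose that $N$ contains one of $K_u$ and $K_v$, say $K_u$. Then $G/N\cong K_v$ and $K_u\cap K_v=1$, so we are in case (B). If $x\in X$ interchanges $u$ and $v$, then $G/(N\cap N^x)\cong K_u\times K_v$, and we let this group act on two disjoint $d$-sets.

Otherwise every $K_w$ embeds in the simple group $T=G/N$, and we use bars for images in $T$. This group has order at least $d!/2$ and a proper subgroup of index at most $\exp(d^{1/4})$. A non-alternating simple group with a proper subgroup of index $k$ has order $\exp(O(\log^2k))$, by \cite[Theorem~6.1]{Cam}. Hence $T=\Alt(m)$ for some $m\ge d$.

For some vertex $w$, the element $\tau$ fixes a proportion at least $\gamma$ of the orbit $w^G$, so $\bar G_w$ contains at least this proportion of $\bar\tau^T$. By Lemma~\ref{lem:three}, applied to $T$ acting on the cosets of $\bar G_w$, the group $\bar G_w$ contains a proportion at least $\gamma^4/8$ of the $3$-cycles of $T$. These generate a normal subgroup of $\bar K_w\times\bar J_w$ which is a product of alternating groups on disjoint sets. So there are at most $d^3$ of them, whence $m=O(d\gamma^{-4/3})<\binom d2$. Moreover $\bar K_w$ or $\bar J_w$ contains a $3$-cycle. Since $J_w\le K_{w'}$ for $w'\in\Gamma(w)$, we may assume, interchanging $u$ and $v$ if necessary, that $\bar K_v$ contains a $3$-cycle. Then $\bar K_v=\Alt(B_v)$ with $|B_v|=d$, and $(K_v)_u$ maps onto $\Alt(B_v\setminus\{b\})$ for some $b$.

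In case (A), $\bar K_u$ contains this last group, so $\bar K_u=\Alt(B_u)$ with $B_u\supseteq B_v\setminus\{b\}$. In case (B), $\bar K_u$ centralises it and so fixes $B_v\setminus\{b\}$ pointwise. As $T=\langle\bar K_u,\bar K_v\rangle$, the group $\bar K_u$ is transitive on the remaining points. There are fewer than $\binom d2$ of these, so $\bar K_u=\Alt(B_u)$ with $B_u\cap B_v=\{b\}$.

In all cases the homomorphism is injective on $K_w$ and on $J_w$. It is therefore injective on $G_w$, since every non-trivial normal subgroup of $G_w$ contains $K_w$ or a non-trivial $J_w$.
\end{proof}

\begin{lemma}\label{lem:alt}
If $L\ge\Alt(d)$ and $\alpha\ge d^{-1/20}$, then $\Gamma$ is of type {\rm(S1)}, {\rm(S2)} or {\rm(S3)}, and has level at most $16\alpha^{-4}$.
\end{lemma}

\begin{proof}
Let $N$ and $T$ be the kernel and the image of the homomorphism in Lemma~\ref{lem:quot}. Then $N$ is semiregular. Let $\sigma$ be a $3$-cycle in one of the groups $K_w$. Some vertex-stabiliser contains at least $\gamma|\sigma^G|$ elements of $\sigma^G$ and embeds in $T$. Hence
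\begin{equation}\label{eq:coset}
|\sigma^G\cap\sigma N|=|\sigma^G|/|\bar\sigma^T|\le1/\gamma<d-3.
\end{equation}
An alternating group of degree at least $d-3$ acts trivially on so small a set. Therefore:
\begin{itemize}
\item[($**$)] if $A\le G$ is an alternating group of degree at least $d-3$ and $\bar A$ centralises $\bar\sigma$, then $A$ centralises every $N$-conjugate of $\sigma$.
\end{itemize}

\smallskip
{\em Case 1: $B_u\cap B_v=\emptyset$.} By ($**$), $G=K_u\times K_v$. The $G$-orbits on vertices then have length at most $d$, so $\Gamma=K_{d,d}$.

\smallskip
{\em Case 2: $|B_u\cap B_v|=d-1$.} Write $B_u=Y\cup\{i\}$ and $B_v=Y\cup\{j\}$, where $1,2\in Y$. The group $K_u\cap K_v$ maps onto $\Alt(Y)$. For $k\ne1,2$, let $t_k$ be the element of $K_u\cup K_v$ mapping to $(1,2,k)$. Then $t_k^3=1$, and $(t_kt_l)^2=1$ for distinct $k,l$, except possibly when $\{k,l\}=\{i,j\}$. By ($**$), the subgroup $\Alt(B_v\setminus\{1,2\})$ of $K_v$ centralises $t_i$. It contains an element conjugating $t_y$ to $t_j$, where $y\in Y\setminus\{1,2\}$, so $(t_it_j)^2=1$ as well. These are Carmichael's defining relations for the alternating group \cite[Section~6.3]{CM}. Hence $G\cong\Alt(d+1)$, its orbits have length $d+1$, and $\Gamma$ is a complete graph or a crown graph.

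\smallskip
{\em Case 3: $|B_u\cap B_v|=1$.} Put $Y=B_v\setminus B_u$. The groups $K_w$ with $w\in\Gamma(u)$ all contain $J_u$, which maps onto $\Alt(Y)$, and the sets $B_w$ are the sets $Y\cup\{i\}$ with $i\in B_u$. The argument of Case~2 applies to any two of these groups. So $A=\langle K_w:w\in\Gamma(u)\rangle$ is generated by elements satisfying Carmichael's relations, and maps isomorphically onto $T=\Alt(2d-1)$. Since $A$ contains $K_v$ and is normalised by $K_u$, we have $G=A\times N$, and $N$ is a quotient of $K_u$. If $N\cong K_u$, then a $3$-cycle of $K_u$ violates (\ref{eq:coset}). So $G=\Alt(2d-1)$.

The coset graph of $G$ with respect to $K_v\times J_v$ and $K_u\times J_u$ is $\tilde O_d$, and it covers $\Gamma$. Composing with the map which sends $w$ to the complement of $B_w$ gives the covering $\tilde O_d\to O_d$. Thus $\Gamma$ is of type (S2).

\smallskip
{\em Case 4: $B_u=B_v=\{1,\dots,d\}$.} Now $G=N\rtimes K_w$ for every $w$, and $N$ is regular on each $G$-orbit. Give an edge $ww'$ the colour $i$ if $(K_w)_{w'}=(K_{w'})_w$ maps onto the stabiliser of $i$. Each colour occurs once at each vertex. Let $s_i$ be the involution which interchanges the ends of every edge of colour $i$. The $s_i$ commute with $N$ and are permuted naturally by $K_v$. Define $x_{ij}\in N$ by $v^{x_{ij}}=v^{s_js_i}$. Then $x_{ij}x_{jk}=x_{ik}$, the $x_{ij}$ generate $N$ by connectivity, and $K_v$ permutes their indices.

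Let $M_{ij}$ be the normal closure of $x_{ij}$ in $N$. For $\tau=(1,2,3)\in K_v$ we have
\begin{equation}\label{eq:x12}
x_{12}=x_{14}(x_{14}^\tau)^{-1},
\end{equation}
so $M_{12}\le\langle\tau^N\rangle$. By ($**$), the groups $\langle\tau^N\rangle$ and $\langle\sigma^N\rangle$ commute whenever $\tau$ and $\sigma$ are disjoint $3$-cycles of $K_v$. Hence $[M_{ij},M_{kl}]=1$ for distinct $i,j,k,l$.

As $x_{il}=x_{ik}x_{kl}$, the commutator $[x_{ij},x_{ik}]$, for distinct $i,j,k$, does not depend on $k$. Taking inverses, it does not depend on $j$ either. Call it $c_i$; interchanging $j$ and $k$ gives $c_i^2=1$. Furthermore
$$c_j=[x_{ij}^{-1},x_{ij}^{-1}x_{ik}]=x_{ij}c_i^{-1}x_{ij}^{-1},$$
so the $c_i$ are conjugate in $N$. Since $c_i\in M_{ij}$, they lie in every $M_{kl}$, and so commute with all the generators of $N$. They are therefore equal to a single central element $c$.

The permutation $(s_is_js_k)^2$ maps $v^h$, for $h\in N$, to the image of $v$ under $x_{kj}x_{ik}x_{ji}h=[x_{jk},x_{ji}]h=hc$. So it agrees with $c$ on $v^N$. Since $(s_is_js_k)^2=s_i(s_js_ks_i)^2s_i$, it agrees with $c$ on all vertices. Thus $W_d$ acts transitively on the vertices. The stabiliser $R$ of $v$ is invariant under $K_v=\Alt(d)$. It is normalised by $W_d^+$, because $N$ commutes with $W_d$ and is transitive on the $W_d^+$-orbit of $v$. So $\Gamma$ is of type (S3), and its level is the order of $x_{12}$.

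Finally, $h\mapsto h(h^\tau)^{-1}\langle c\rangle$ is a homomorphism from $N$ to the abelian group $N/\langle c\rangle$. Its image has order at most $|N:\C_N(\tau)|\le1/\gamma$ by (\ref{eq:coset}), and contains $x_{12}\langle c\rangle$ by (\ref{eq:x12}). So the level is at most $2/\gamma=16\alpha^{-4}$.
\end{proof}

\begin{lemma}\label{lem:converse}
A standard graph of level $\ell$ and valence $d\ge4$ has relative fixity at least $1/(7\ell^2)$.
\end{lemma}

\begin{proof}
In type (S1) a transposition, and in type (S7) a transvection, fixes at least half of the vertices. In types (S4) and (S5) a transvection fixes a proportion at least $1/(q+1)$. In type (S6), for $t_0\ne0$, the automorphism $(s,a)\mapsto(s,a+st_0)$, $(t,b)\mapsto(t-t_0,b)$ fixes a proportion $1/(2\ell)$. In type (S2), a $3$-cycle commutes with the covering group and fixes every oriented set which contains or avoids its support. It thus fixes a proportion at least $(d-2)/(4d-2)\ge1/7$.

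In type (S3), the group $N=W_d^+/(R\cap W_d^+)$ acts semiregularly by left multiplication, and each of its orbits contains $R$ or $Rs_4$. Both these vertices are fixed by $\tau=(1,2,3)$, so $\fpr(\tau)=1/|N:\C_N(\tau)|\ge1/|[N,\tau]|$. The group $[N,\tau]$ lies in the image of $\langle s_1s_2,s_2s_3,c\rangle$, which has order at most $2\ell^2$.
\end{proof}

\section{Application to $2$-arc-transitive graphs}\label{sec:2at}

We can now state and prove the quantitative form of Theorem~\ref{thm:1}.

\begin{theorem}\label{thm:detail}
There is an absolute constant $d_0$ for which the following holds. Let $\Gamma$ be a connected arc-transitive graph of valence $d\ge d_0$, and suppose that $\Gamma$ is $2$-arc-transitive or that $d$ is prime. If $\alpha:=\rfx(\Gamma)\ge d^{-1/20}$, then $\Gamma$ is a standard graph of level at most $16\alpha^{-4}$.
\end{theorem}

\begin{remark}
We have not optimised the exponent, but the threshold has to be a power of $d$. For even $q$, the incidence graph of the symplectic generalised quadrangle of order $q$ is $2$-arc-transitive of valence $d=q+1$, and a transvection fixes a proportion greater than $1/(2d)$ of its vertices. For large $q$ this graph is not standard: its local group does not contain $\Alt(d)$, and it has about $2d^3$ vertices, whereas the graphs (S4)--(S7) have $O(d^2)$.
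\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:detail}]
Let $X=\Aut(\Gamma)$, let $L$ be the local group, and let $g\in X$ have prime order and satisfy $\fpr(g)=\alpha$. If $L\ge\Alt(d)$, we apply Lemma~\ref{lem:alt}.

Suppose that $L$ is $2$-transitive and does not contain $\Alt(d)$. Then $\mu\ge d^{9/10}$ by Lemma~\ref{lem:mu}, so $\Gamma$ is standard by Lemma~\ref{lem:dense}. It remains to bound the level. In case (3) of that lemma it is at most $10/\alpha$, by Lemma~\ref{lem:mu}. In case (2), $g$ induces a non-trivial element of $\PGaL_m(q)$ fixing a proportion at least $\alpha$ of the points or, dually, of the hyperplanes. A non-scalar linear map fixes a proportion at most $2/q$ of the points, and a semilinear map which is not linear fixes at most $\sqrt q+1$ points of each line. Hence $\alpha\le2/\sqrt q$, and the level is at most $4/\alpha^2$.

Suppose finally that $d$ is prime and $L$ is not $2$-transitive. By Burnside's theorem, $L\le\AGL_1(d)$. By Theorem~\ref{thm:TW}, $|X_v^{[1]}|$ divides $d-1$. So each $X_v$ has a unique subgroup $P_v$ of order $d$, and it is transitive on $\Gamma(v)$. Choose $v$ fixed by $g$ with a neighbour $u$ moved by $g$. Either $g\in P_v$, or $g$ has $d$ distinct conjugates under $P_v$, whose quotients lie in $P_v$. By Lemma~\ref{lem:overlap}, in both cases $P_v$ fixes a proportion at least $\alpha^2/2$ of the vertices. Each such vertex $w$ has $P_w=P_v$, so $P_v$ has at most $2/\alpha^2<d$ conjugates in $X$. Therefore $P_u$ normalises $P_v$. The edge-transitive group $P_uP_v$ has orbits of length at most $d$ on vertices, so $\Gamma=K_{d,d}$.
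\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Theorem~\ref{thm:detail} covers all valences $d\ge\max\{d_0,\alpha^{-20}\}$. For each of the finitely many smaller valences, only finitely many of the graphs in question have relative fixity at least $\alpha$, by \cite[Theorem~9 and Remark~10]{LPS}. Choose $c_\alpha$ greater than their orders. The converse is Lemma~\ref{lem:converse}.
\end{proof}

\section{Application to locally primitive graphs}

This section contains the proof of Theorem~\ref{thm:2}. We use the theorem of Liebeck and Saxl \cite[Theorem~2]{LS}: a primitive group of relative fixity greater than $2/3$ lies between $\Alt(m)^k$ and $\Sym(m)\wr\Sym(k)$, where $m\ge5$, in the product action on $k$-tuples of $b$-subsets of an $m$-set, with $1\le b\le m/2$.

Assume that $\Gamma$ is not complete bipartite, and let $d$ be its valence. Let $1\ne g\in X$ satisfy $\fpr(g)>2/3$, and put $G=\langle g^X\rangle\le X^+$. We make three observations.
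\begin{itemize}
\item[(a)] Distinct vertices have distinct neighbourhoods. Otherwise, by local primitivity, all neighbours of a vertex would have the same neighbourhood, and $\Gamma$ would be complete bipartite.
\item[(b)] If $Q\trianglelefteq X^+$, then each $Q_v$ is trivial or transitive on $\Gamma(v)$. If it is transitive, then $Q$ is transitive on the $X^+$-orbit containing $\Gamma(v)$. If it is trivial on $\Gamma(v)$ for all $v$, then $Q$ is semiregular.
\item[(c)] $G$ centralises every semiregular $Q\trianglelefteq X^+$. Indeed, a conjugate $h$ of $g$ fixes at most $|\C_Q(h)|$ vertices in each $Q$-orbit, so $|Q:\C_Q(h)|<3/2$.
\end{itemize}

Let $\Omega$ be an $X^+$-orbit on which $g$ fixes more than two thirds of the vertices, and let $Q$ be the kernel of $X^+$ on a system of maximal proper blocks in $\Omega$. We claim that $Q$ is semiregular.

Suppose not. By (b), $\Gamma$ is bipartite with halves $\Omega$ and $\Omega'$, and $Q_v$ is transitive on $\Gamma(v)$ for $v\in\Omega$ and trivial on $\Gamma(v)$ for $v\in\Omega'$. The conjugate $Q'$ of $Q$ under $X\setminus X^+$ is transitive on $\Omega$. The group $N=Q\cap Q'$ is normal in $X$, semiregular, and intransitive on both halves. By local primitivity, no two vertices in one $N$-orbit have a common neighbour. Since $[Q,Q']\le N$, the group $Q_vN$ does not depend on $v\in\Omega$. So it preserves every $N$-orbit in $\Omega$ and is transitive on $\Omega'$. Hence every vertex has exactly one neighbour in each $N$-orbit of the opposite half.

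By (c), the fixed vertices of $g$ form a union of $N$-orbits, so every vertex of $\Omega'$ has more than $2d/3$ fixed neighbours. By (a), $g$ moves a vertex of $\Omega'$. Thus there are distinct vertices $v,v'$ with more than $2d/3$ common neighbours, and by vertex-transitivity we may take them in $\Omega$. Any two images of $v'$ under $Q_v$ lie in one $N$-orbit and have a common neighbour, so $Q_v$ fixes $v'$. Then $\Gamma(v)=\Gamma(v')$, contrary to (a). This proves the claim.

In particular $g\notin Q$, and the Liebeck--Saxl theorem applies to $X^+/Q$ acting on the blocks. The image of $G$ contains the socle $\Alt(m)^k$, which has trivial centraliser. So $Q=\C_{X^+}(G)$ by (c), and $Q\trianglelefteq X$. Hence $X$ has a normal subgroup $E=E_1\cdots E_k\le G$, a central product of quasisimple groups with $E_i/\Z(E_i)\cong\Alt(m)$ and $\Z(E_i)\le Q$.

The element $g$ does not permute the coordinates, since it would then fix at most a fifth of the blocks. So it induces on some coordinate, say the first, a permutation $g_1\ne1$ moving less than a third of the $b$-subsets. If $g_1$ moves $y$, then it moves every subset containing exactly one of $y$ and $y^{g_1}$. These form a proportion at least $2/m$, so $m\ge7$. If $g_1$ moves a proportion $\theta$ of the $m$ points, then, by considering a random element of a random $b$-subset, we see that it moves a proportion at least $\theta/2$ of the $b$-subsets. So $g_1$ fixes at least two points. Let $x\in E_1$ map to a $3$-cycle on two points fixed by $g_1$ and one point moved by it. Then $[g,x]=g^{-1}g^x\in E_1$ maps to a $3$-cycle and fixes more than a third of $\Omega$.

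By (b), $E$ is therefore transitive on each $X^+$-orbit, and so $X_v$ is transitive on $\{E_1,\dots,E_k\}$. It follows that for every $v$ and $i$, the group $(E_i)_v$ embeds in $\Alt(m)$ as a proper subgroup containing more than a third of the $3$-cycles. These generate a product of alternating groups on disjoint sets. If all the sets had size at most $(m+1)/2$, they would account for at most a quarter of the $3$-cycles. So exactly one of them, $B_i(v)$, has size at least $m/2+1$. Let $A_i(v)$ be its complement. The size $a$ of $A_i(v)$ is independent of $i$ and $v$, and $1\le a\le m/2-1$.

The extension $E_i$ splits over $\Alt(B_i(v))$. Double transpositions lift to elements of order $4$ in the double cover of $\Alt(m)$, so $|\Z(E_i)|$ is odd. The Schur multiplier of $\Alt(m)$ has order $2$ for $m\ge8$, and order $6$ for $m=7$. If $m=7$, then $|B_i(v)|=6$, because $\binom53<\frac13\binom73$. In that case $\Alt(B_i(v))$ contains a Sylow $3$-subgroup, and Gasch\"utz's theorem excludes a centre of order $3$. Hence $E=\Alt(m)^k$.

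The group $K_v=\prod_i\Alt(B_i(v))$ is normal in $X_v$. If it were trivial on $\Gamma(v)$, then $B_i(v)$ would not depend on $v$, by connectivity, and would be $E$-invariant. So $K_v$ is transitive on $\Gamma(v)$. For an edge $uv$, the group $\langle K_u,K_v\rangle$ thus contains every $K_w$, and equals $E$. This forces $A_i(u)\cap A_i(v)=\emptyset$ for all $i$. Therefore
$$\phi\colon v\mapsto(A_1(v),\dots,A_k(v))$$
is an $X$-equivariant graph homomorphism from $\Gamma$ to $\Kn(m,a)^k$. It maps $\Gamma(v)$ onto the neighbourhood of $\phi(v)$, on which $K_v$ is transitive. By local primitivity it does so bijectively, so $\phi$ is a covering.

Consequently the stabiliser of $\phi(v)$ in $K_u$ fixes $v$. Since $m-2a\ge2$, this group induces all of $\prod_i\Sym(A_i(v))$, and together with $K_v$ it generates the stabiliser of $\phi(v)$ in $E$. So $\phi$ is bijective on each $E$-orbit. If there is one orbit, then $\Gamma\cong\Kn(m,a)^k$. Otherwise the two orbits are the halves of a bipartition, and $\Gamma\cong\Kn(m,a)^k\times K_2$. This completes the proof of Theorem~\ref{thm:2}.

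\end{document}
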